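\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[Entire solutions of $(-\Delta)^m u=e^u$]{Entire solutions of the polyharmonic equation $(-\Delta)^m u=e^u$ with and without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the existence theorem of Farina and Ferrero for $(-\Delta)^m u=e^u$ in $\R^n$ in two directions. For radial solutions, we show that their threshold is one of a hierarchy, and we determine every possible growth rate for all $m$ and $n$. We then remove the symmetry assumption. For even $m$ and $n=3$, every entire solution has finite mass and solves an integral equation with polynomial data, and all nondegenerate data occur. For $\Delta^2u=e^u$ in $\R^3$ we classify all entire solutions: they form a ten-parameter family of concave functions of Morse index one. Finally, we find all pairs $(m,n)$ for which every entire solution is stable outside a compact set.
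\end{abstract}

\maketitle

\section{Introduction}

This paper concerns entire solutions, that is, classical solutions on the whole space, of
\begin{equation}\label{eq}
(-\Delta)^m u=e^u\qquad\text{in }\R^n,\qquad m\ge2 .
\end{equation}
This is the higher order version of the Gelfand equation. For $n=2m$ it describes conformal metrics of constant $Q$-curvature. In that dimension the solutions of finite \emph{mass} $\int e^u$ were analyzed in \cite{Lin,WX,Mar}, and many nonradial ones were constructed in \cite{WY,HM}. For $m=2$ the radial solutions are well understood in every dimension, see \cite{AGG,BFFG,DGGW,LY}.

The general case was studied by Farina and Ferrero \cite{FF}. Consider the local radial solution with $\Delta^ju(0)=\alpha_j$ for $0\le j\le m-1$. They proved that it is always entire if $m$ is odd. If $m$ is even, it is entire exactly when
\begin{equation}\label{threshold}
n\ge3\qquad\text{and}\qquad \alpha_{m-1}\le\Phi_{\alpha_0}(\alpha_1,\dots,\alpha_{m-2}),
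\end{equation}
where $\Phi_{\alpha_0}$ is continuous and negative. Strict inequality gives $u\sim-Cr^{2m-2}$, and equality gives $\Delta^{m-1}u\to0$. For the solutions on the threshold, and for odd $m$, they obtained partial upper bounds. They asked for the behavior and the stability at infinity of these solutions \cite[Problems 2.1 and 3.1]{FF}.

For $n>2m$, Huang and Ye \cite{HY2} later constructed stable solutions asymptotic to prescribed polynomials. They asked whether all radial solutions are stable when $n$ is large. For even $m$, Lai and Ye \cite{LY} showed that every entire solution satisfies $\Delta^{m-1}u<0$, so that none exists if $n\le2$. We know of no general description of the nonradial solutions for $3\le n<2m$, even when $m=2$.

Our first aim is to complete the radial asymptotics. The threshold \eqref{threshold} is the case $k=m-2$ of a problem in which $\alpha_0,\dots,\alpha_k$ are given at the origin and $\Delta^{k+1}u$ is given at infinity. Theorem \ref{t:mixed} solves this problem for every even $k$, whatever the parity of $m$. Theorem \ref{t:rates} lists all growth rates of radial solutions. One might expect the slowest solution for $n>2m$ to be unique up to scaling and asymptotic to the singular solution, as it is for $m=2$. Theorem \ref{t:log} disproves both statements for large $m$.

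Our second aim is to remove the symmetry. Condition \eqref{threshold} holds at every point of every entire solution, see Proposition \ref{p:pointwise}. In dimension three, the first in which solutions exist for even $m$, Theorem \ref{t:three} gives much more. The mass is automatically finite, and the roles of $\alpha_0,\dots,\alpha_{m-2}$ and of $Cr^{2m-2}$ are taken by a Taylor polynomial and a nonnegative form. For $m=2$ we obtain a complete classification, see Theorem \ref{t:class}. For $m\ge4$, uniqueness and stability at infinity can both fail, see Theorems \ref{t:break} and \ref{t:stab}. The question of Huang and Ye is answered negatively in Theorem \ref{t:radstab}.

The main point, in both settings, is that the fundamental solution acquires a sign once a suitable Taylor polynomial is subtracted from it. In the nonradial setting we see this through the plane wave decomposition \cite{John}. Our uniqueness proofs rely on counting sign changes, a classical tool for two-term equations \cite{Elias}, and on McCann's displacement convexity \cite{McC}.

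The results are stated in Sections \ref{s:ex} and \ref{s:st}. Section \ref{s:pre} contains two general lemmas. Sections \ref{s:rad} and \ref{s:aut} treat radial solutions, Sections \ref{s:non}--\ref{s:break} treat nonradial ones, and Section \ref{s:stproof} treats stability. The appendix collects results quoted from the literature.

\section{Existence and asymptotic behavior of entire solutions}\label{s:ex}

Throughout, $r=|x|$, $\bar f(r)$ is the mean of $f$ on $\partial B_r$, and
\[
d:=2m-n,\qquad k_*:=\min\{k\ge0:\ k\text{ even},\ 2k+2>d\}.
\]
If $n>2m$, a radial entire solution with $u=o(r^2)$ at infinity is called \emph{logarithmic}. If $n=2m$, the solutions
\[
u(x)=\log(2m)!+2m\log\frac{2\tau}{1+\tau^2|x-x_0|^2},\qquad\tau>0,\ x_0\in\R^n,
\]
are called \emph{spherical}.

\begin{theorem}\label{t:mixed}
Let $0\le k\le m-2$ be even and let $\alpha_0,\dots,\alpha_k,\ell\in\R$. There is a radial entire solution of \eqref{eq} with
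\begin{equation}\label{mixed}
\Delta^ju(0)=\alpha_j\quad(0\le j\le k),\qquad \lim_{r\to\infty}\Delta^{k+1}u(r)=\ell
\end{equation}
if and only if $k\ge k_*$ and $\ell\le0$. If two distinct radial solutions satisfy \eqref{mixed}, then $n>2m$, $k<m-2$, and both are logarithmic.

In particular, the solution is unique if $n\le2m$, or $k=m-2$, or $\ell<0$, or $(-1)^j\alpha_j\le0$ for some $1\le j\le k$.
\end{theorem}

For $k=m-2$ the condition $k\ge k_*$ means $n\ge3$, and the solutions with $\ell=0$ form the graph of $\Phi_{\alpha_0}$.

\begin{theorem}\label{t:rates}
As $r\to\infty$, each radial entire solution of \eqref{eq} satisfies one of the following, with $C>0$:
\begin{itemize}
\item[(i)] $u\sim-Cr^{2k}$ for an integer $k$ with $\max\{k_*,1\}\le k\le m-1$ and $2k>d$;
\item[(ii)] $d\in\{1,5,9,\dots\}$ and $u\sim-Cr^d$;
\item[(iii)] $d\in\{0,4,8,\dots\}$ and $u\sim-Cr^d\log r$, with $u$ spherical if $d=0$;
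\item[(iv)] $d<0$ and $u=-2m\log r+O(1)$.
\end{itemize}
Conversely, each rate in this list occurs.
\end{theorem}

For $d=0,1,\dots,6$ the slowest rate is thus $\log r$, $r$, $r^4$, $r^4$, $r^4\log r$, $r^5$, $r^8$ respectively, whenever solutions exist. For $n\ge2m$, examples of (i) were already known \cite{HM,HY2}.

Neither the exception in Theorem \ref{t:mixed} nor the term $O(1)$ in (iv) can be removed.

\begin{theorem}\label{t:log}
There is $m_0$ such that, for every $m\ge m_0$ and all sufficiently large $n$, \eqref{eq} has infinitely many logarithmic solutions with $u(0)=0$. For at least one of them, $u(r)+2m\log r$ has no limit as $r\to\infty$.
\end{theorem}

We now drop the symmetry assumption. Averaging gives the sharp form of the inequality of Lai and Ye.

\begin{proposition}\label{p:pointwise}
Let $m$ be even and $n\ge3$. Every entire solution satisfies
\[
\Delta^{m-1}u\le\Phi_u(\Delta u,\dots,\Delta^{m-2}u)\qquad\text{in }\R^n .
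\]
If equality holds at a point, then $u$ is radial about that point.
\end{proposition}

Suppose next that $n\ge3$ and $d\in\{1,5,9,\dots\}$. Then $(-\Delta)^m$ has the fundamental solution $-\gamma|x|^d$ with $\gamma>0$. For $y\ne0$, let $K(x,y)$ be the function $\gamma|x-y|^d$ minus its Taylor polynomial of degree $d$ at $x=0$. We consider solutions with
\begin{equation}\label{growth}
\bar u(r)=O(r^{d+1})\qquad\text{as }r\to\infty .
\end{equation}

\begin{theorem}\label{t:three}
Let $n\ge3$ and $d\in\{1,5,9,\dots\}$.
\begin{itemize}
\item[(i)] If $n=3$, in which case $m$ is any even integer, every entire solution satisfies \eqref{growth}.
\item[(ii)] Every entire solution satisfying \eqref{growth} has finite mass, and
\begin{equation}\label{rep}
u(x)=T(x)-Q(x)-\int_{\R^n}K(x,y)e^{u(y)}dy .
\end{equation}
Here $T$ is the Taylor polynomial of $u$ of degree $d$ at $0$, and $Q\ge0$ is a homogeneous polynomial of degree $d+1$, possibly zero. Moreover $u\le T-Q$, and $u=-Q+O(|x|^d)$ at infinity.
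\item[(iii)] Conversely, let $\deg T\le d$ and let $Q\ge0$ be a homogeneous polynomial of degree $d+1$. If $e^{T-Q}/(1+|x|)\in L^1(\R^n)$, then $(T,Q)$ arises from such a solution. In particular, $T$ is arbitrary when $Q$ is positive definite. Every $Q\ge0$ occurs for some $T$.
\end{itemize}
\end{theorem}

For $d=1$ we can classify these solutions.

\begin{theorem}\label{t:class}
Let $n=2m-1$. For every quadratic form $Q\ge0$, every $M>0$ and every $x_0\in\R^n$, there is exactly one entire solution with
\[
u=-Q+O(|x|)\ \text{ at infinity},\qquad\int e^u\,dx=M,\qquad\int x\,e^u\,dx=Mx_0 .
\]
These solutions are strictly concave, and there is no other entire solution with $\bar u=O(r^2)$. In particular, for $m=2$ they are all the entire solutions of $\Delta^2u=e^u$ in $\R^3$.
\end{theorem}

Hence, for $d=1$, a radial $Q$ forces $u$ to be radial about $x_0$. In higher order even radial $T$ and $Q$ do not force symmetry.

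\begin{theorem}\label{t:break}
Let $n=3$ and let $m\ge4$ be even. For some $A\ge0$, equation \eqref{rep} with $T=A(|x|^2-1)$ and $Q=|x|^{2m-2}$ has a nonradial solution, and hence a continuum of solutions.
\end{theorem}

\section{Stability properties}\label{s:st}

The \emph{Morse index} of a solution $u$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\R^n)$ on which the form
\[
\varphi\mapsto\int\varphi\,(-\Delta)^m\varphi\,dx-\int e^u\varphi^2dx
\]
is negative definite. The solution is \emph{stable} if its index is zero. It is \emph{stable outside a compact set} if the form is nonnegative on $C_c^\infty(\R^n\setminus\overline B_R)$ for some $R$. By \cite[Theorem 3.1]{FF}, no solution is stable when $n\le2m$.

\begin{theorem}\label{t:radstab}
The following statements hold.
\begin{itemize}
\item[(i)] Every radial entire solution which is not logarithmic is stable outside a compact set.
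\item[(ii)] If $n$ is large enough in terms of $m$, every logarithmic solution is stable.
\item[(iii)] For all $m\ge3$ and $n>2m$ there are unstable radial entire solutions.
\end{itemize}
\end{theorem}

Thus all radial solutions are stable outside a compact set when $n\le2m$, and also when $n$ is large. For general solutions we have the following result.

\begin{theorem}\label{t:stab}
Assume that \eqref{eq} has entire solutions, that is, $m$ is odd or $n\ge3$.
\begin{itemize}
\item[(i)] All entire solutions have finite mass if and only if $n=1$, or $n=3$ and $m$ is even.
\item[(ii)] All entire solutions are stable outside a compact set if and only if $n=1$ or $(m,n)=(2,3)$.
\item[(iii)] Each solution in Theorem \ref{t:class} has Morse index one.
\end{itemize}
\end{theorem}

\begin{problem}
{\rm Two points are not settled here.
\begin{itemize}
\item[(i)] For $n=3$ and $m\ge4$ even, decide exactly which pairs $(T,Q)$ occur in \eqref{rep} when $Q$ is not positive definite.
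\item[(ii)] Describe the whole set of logarithmic solutions, and their stability in the dimensions not covered by Theorem \ref{t:radstab} (ii).
\end{itemize}}
\end{problem}

\section{Two preliminary lemmas}\label{s:pre}

For $0<2i<n$ we write $I_{2i}=(-\Delta)^{-i}$ for the Riesz potential, whose kernel is a positive multiple of $|x-y|^{2i-n}$. For radial $g$ we put
\[
\V g(r)=\int_0^rs^{1-n}\int_0^st^{n-1}g(t)\,dt\,ds,
\]
so that $\Delta\V g=g$ and $\V g(0)=0$. By elliptic regularity, continuous distributional solutions of \eqref{eq} are real analytic.

\begin{lemma}\label{l:means}
Let $u$ be an entire solution. The limits $\ell_j=\lim_{r\to\infty}\Delta^j\bar u$, $0\le j\le m-1$, exist in $[-\infty,0]$, and $\ell_0=-\infty$. Let $\kappa$ be the largest $j$ with $\ell_j\ne0$. Then $\kappa\ge k_*$. If $\ell_j$ is finite, then $j\ge\kappa$, $2j>d$, and
\begin{equation}\label{riesz}
(-\Delta)^j\bar u=(-1)^j\ell_j+I_{2(m-j)}\overline{e^u}.
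\end{equation}
\end{lemma}

\begin{proof}
If $f$ is radial and $\Delta f$ has a strict sign for large $r$, then $r^{n-1}f'$, and hence $f$, is eventually strictly monotone. Since $(-\Delta)^m\bar u=\overline{e^u}>0$, descending induction shows that the limits exist. If $j\ge1$ and $\ell_j\neq0$, integration shows that $\ell_{j-1}$ is infinite and has the same sign.

Suppose that $\bar u$ is bounded below. Then $(-\Delta)^m\bar u\ge e^{\bar u}\ge c(1+\bar u^2)$. As in \cite{MP}, test this with $\eta=\zeta(x/R)^{4m}$, where $\zeta$ is a cutoff function. Since $|\Delta^m\eta|\le CR^{-2m}\eta^{1/2}$, Young's inequality gives $R^n\le CR^{n-4m}$, which is false for large $R$. Thus $\ell_0=-\infty$, no $\ell_j$ is positive, and $\ell_j=-\infty$ for $j<\kappa$.

Let $f$ be radial with $-\Delta f=g>0$ and a finite limit $L$ at infinity. Then
\[
f(r)-L=\int_r^\infty s^{1-n}\int_0^st^{n-1}g\,dt\,ds,
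\]
so $n\ge3$ and $f=L+I_2g$. By Tonelli's theorem, the $i$-th iterate of $I_2$ on a positive function equals $I_{2i}$ if $2i<n$ and is infinite otherwise. This proves \eqref{riesz} and $2j>d$ whenever $\ell_j$ is finite.

Taking $j=\kappa+1$ gives $2\kappa+2>d$; this is trivial if $\kappa=m-1$. If $\kappa$ is odd, then $\Delta^{\kappa+1}\bar u>0$. In that case $\Delta^\kappa\bar u$ increases, so $\ell_\kappa$ is finite and $2\kappa>d$. For either parity, $\kappa\ge k_*$.
\end{proof}

\begin{lemma}\label{l:fix}
Let $P\in C(\R^n)$, and let $\omega\ge0$ be locally integrable with at most polynomial growth at infinity. Let $J(x,y)$ be measurable in $y$, continuous in $x$ for $y\ne0$, and such that $0\le J(x,y)\le C_R\,\omega(y)$ for $|x|\le R$. Assume that for some measurable set $E$, possibly empty, and some $q,c_0>0$:
\begin{itemize}
\item[(a)] $\omega e^P\in L^1(\R^n\setminus E)$;
\item[(b)] $P^+(x)=o(|x|^q)$ as $x\to\infty$ in $E$;
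\item[(c)] $J(x,y)\ge c_0|x|^q\omega(y)$ for $x,y\in E$ with $|x|\le|y|$.
\end{itemize}
Then there is $u\in C(\R^n)$ with $\omega e^u\in L^1(\R^n)$ and $u=P-\int J(\cdot,y)e^{u(y)}dy$. Moreover, for all $\eps,r>0$,
\begin{equation}\label{tail}
\int_{E\setminus B_r}\omega e^u\,dx\le\eps+\int_{E\setminus B_r}\omega\,e^{P-c_0\eps|x|^q}dx .
\end{equation}
\end{lemma}

\begin{proof}
By dominated convergence and the Arzel\`a--Ascoli theorem, the map $u\mapsto P-\int_{B_R}J(\cdot,y)e^{u(y)}dy$ sends the closed convex set $\{u\in C(\overline B_R):u\le P\}$ continuously into a compact subset of itself. Schauder's theorem gives a fixed point $u_R$. We extend it to $\R^n$ by the same formula.

Put $\tau(s)=\int_{(E\cap B_R)\setminus B_s}\omega e^{u_R}$. If $\tau(r)>\eps$, choose $s>r$ with $\tau(s)=\eps$. By (c), $u_R\le P-c_0\eps|x|^q$ on $E\cap B_s$. Hence, in all cases, $\tau(r)$ is at most the right-hand side of \eqref{tail}.

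By (a) and (b), the integrals of $\omega e^{u_R}$ over $B_R\setminus B_r$ therefore tend to zero as $r\to\infty$, uniformly in $R$. On bounded sets the integrands are dominated by $\omega e^P$. It follows that the functions $u_R$ are locally uniformly bounded and equicontinuous. We may pass to the limit, along a sequence $R\to\infty$, in the equation and in the estimate.
\end{proof}

\section{The radial case}\label{s:rad}

When $n>2m$ we use the notation
\[
p(z)=\prod_{j=0}^{m-1}(2j-z)(z+n-2-2j),\qquad\lambda=-2m\,p'(0)>0,
\]
so that $(-\Delta)^mr^z=p(z)r^{z-2m}$. By positivity and scaling, there is a function $H>0$ on $\R$ such that, for radial $g\ge0$,
\begin{equation}\label{H}
r^{2-n}\int_0^rs^{n-1}I_{2m-2}g\,ds=(H*f)(\log r),\qquad f(t):=e^{2mt}g(e^t).
\end{equation}
Choosing $g=r^{-2m}$ and $g=r^{-2m-\sigma}$ gives
\begin{equation}\label{Hint}
\int_\R H\,dt=\frac{2m}\lambda,\qquad\int_\R H(t)e^{\sigma t}dt=\frac{\sigma}{p(-\sigma)}\quad(0<\sigma<n-2m).
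\end{equation}

\begin{lemma}\label{l:rates}
Every radial entire solution satisfies one of (i)--(iv) in Theorem \ref{t:rates}.
\end{lemma}

\begin{proof}
If $\kappa\ge1$, then $u\le-cr^2$ for large $r$. If $\kappa=0$, then $d\le1$ and $-\Delta u=I_{2m-2}e^u$. If moreover $d=1$, this gives $-\Delta u\ge c/r$, and so $u\le-cr$, for large $r$.

\textbf{The case $\kappa\ge1$ or $d=1$.} Here $e^u$ decays exponentially. If $\kappa\le m-2$, then \eqref{riesz} gives $(-\Delta)^{\kappa+1}u\sim Cr^{d-2\kappa-2}$. Integrating this, or \eqref{eq} when $\kappa=m-1$, we get
\[
\big((-\Delta)^\kappa u\big)'\sim-Cr^{d-2\kappa-1}.
\]
If $2\kappa>d$, then $\ell_\kappa$ is finite and (i) holds with $k=\kappa$. Otherwise $d=2\kappa+1$ or $d=2\kappa$, and $(-\Delta)^\kappa u$ is asymptotic to $-Cr$ or to $-C\log r$. Since $\ell_\kappa\le0$, the integer $\kappa$ is even. Further integrations give (ii) or (iii).

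\textbf{The case $\kappa=d=0$.} On $B_r$ we have $-\Delta u\ge cr^{-2}\int_{B_r}e^u$, and so $-ru'(r)\ge c\int_{B_r}e^u$. Infinite mass would give $u/\log r\to-\infty$, which in turn implies finite mass. So the mass is finite, and $u$ is spherical by Proposition \ref{a:mar}.

\textbf{The case $\kappa=0$, $d<0$.} The functions $v_j=(-\Delta)^ju$, $1\le j\le m$, are positive and decreasing, and $v_j=I_2v_{j+1}$. Hence
\[
v_j(r)\ge\frac{r^2}{n(n-2)}v_{j+1}(r),\qquad-ru'(r)\ge\frac{r^2}nv_1(r).
\]
Thus $(e^{-u})'\ge n^{1-2m}r^{2m-1}$, and
\begin{equation}\label{upper}
r^{2m}e^{u(r)}\le C_0:=2m\,n^{2m-1}.
\end{equation}
By \eqref{H}, the function $f(t)=e^{2mt+u(e^t)}$ satisfies
\begin{equation}\label{logistic}
(\log f)'=2m-H*f .
\end{equation}
Therefore $|(\log f)'|\le L$ for some $L$, and
\[
(H*f)(t)\le\int_\R H(s)\min\{C_0,e^{L|s|}f(t)\}\,ds .
\]
So there is $\delta>0$ such that $f'>0$ wherever $f\le\delta$. Hence $\inf_{t\ge0}f>0$, which proves (iv).
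\end{proof}

\begin{lemma}\label{l:sign}
Let $0\le k\le m-2$ be even and let $V$ be a positive function. Let $\phi\not\equiv0$ be a real analytic radial solution of $(-\Delta)^m\phi=V\phi$ in $\R^n$. Assume that $\Delta^j\phi(0)=0$ for $j\le k$ and that $\Delta^j\phi\to0$ at infinity for $k<j<m$. Then $\phi$ has arbitrarily large zeros.
\end{lemma}

\begin{proof}
Let $Z(f)$ be the number of sign changes of $f$ in $(0,\infty)$. If the conclusion fails, then $Z(\Delta^m\phi)=Z(\phi)<\infty$. Let $f=\Delta^j\phi$ with $j<m$.

If $j\le k$, both $f$ and $r^{n-1}f'$ vanish at $0$, so Rolle's theorem gives $Z(\Delta f)\ge Z(f)$. Also $f=\V\Delta f$ has the sign of $\Delta f$ for small $r>0$.

If $j>k$, the sign changes of $f$ divide $\R^n$ into regions. On each of them $f$ has one sign and tends to zero at the boundary, including at infinity. By the maximum principle, $-\Delta f$ takes that sign somewhere in the region. Thus $Z(\Delta f)\ge Z(f)$. If the two numbers are equal and finite, then $f$ and $-\Delta f$ have the same sign for small $r>0$.

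All these inequalities must be equalities. So for small $r>0$ the function $(-\Delta)^m\phi$ has the sign of $(-1)^{k+1}\phi=-\phi$. This contradicts $V>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixed}]
If a solution exists, Lemma \ref{l:means} gives $\ell\le0$ and $k+1\ge\kappa\ge k_*$. Since $k$ and $k_*$ are even, $k\ge k_*$.

\textbf{Existence.} Put $i=m-k-1$, so that $2\le2i<n$, and $\omega(y)=|y|^{2i-n}$. Let $N(r,y)$ be the mean over $|x|=r$ of the kernel of $I_{2i}$. This kernel is superharmonic, so $N(r,y)\le C\omega(y)$. For $r\le|y|$ we have $|x-y|\le2|y|$, so $N(r,y)\ge c\,\omega(y)$.

Let $P$ be the radial polynomial with $\Delta^jP(0)=\alpha_j$ for $j\le k$ and $\Delta^{k+1}P\equiv\ell$. Since $\ell\le0$, Lemma \ref{l:fix} applies with
\[
J(\cdot,y)=\V^{k+1}N(\cdot,y),\qquad E=\R^n,\qquad q=2k+2 .
\]
The resulting function is radial and satisfies
\begin{equation}\label{radfix}
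u=P-\V^{k+1}I_{2i}e^u .
\end{equation}
Since $k+1$ is odd, $(-\Delta)^{k+1}u=-\ell+I_{2i}e^u$. The last term tends to zero at infinity by dominated convergence. Thus $u$ satisfies \eqref{eq} and \eqref{mixed}.

\textbf{Uniqueness.} Let $u_1\ne u_2$ be two radial solutions and $\phi=u_1-u_2$. Then $(-\Delta)^m\phi=V\phi$ with $0<V\le\max\{e^{u_1},e^{u_2}\}$. By Lemmas \ref{l:means} and \ref{l:sign}, $\phi$ has arbitrarily large zeros. If $k=m-2$, then $\phi=cr^{2m-2}+\V^m(V\phi)$ with $c\ne0$, and $\phi$ cannot have a first positive zero. Hence $k<m-2$.

Suppose that $u_1,u_2\le-cr$ for large $r$. Define
\begin{equation}\label{quasi}
g_{2j}=\Delta^j\phi,\qquad g_{2j+1}=r^{n-1}(\Delta^j\phi)',
\end{equation}
so that $g_h'=r^{\pm(n-1)}g_{h+1}$. By Rolle's theorem, each $g_h$ has arbitrarily large zeros. Since $\phi$ grows at most polynomially, $g_{2m}$ decays exponentially. By descending induction, each $g_h$ has a limit, which must be zero, and therefore decays exponentially. Integrating $2m$ times from infinity gives
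\[
\sup_{s\ge r}|\phi(s)|\le Ce^{-cr/2}\sup_{s\ge r}|\phi(s)| .
\]
So $\phi$ vanishes for large $r$, and hence everywhere, a contradiction.

By Lemma \ref{l:rates}, one of the two solutions is therefore $O(\log r)$. So is the other, since otherwise $|\phi|\to\infty$. A radial spherical solution is determined by $u(0)$, so both solutions are logarithmic. Finally, by \eqref{riesz}, logarithmic solutions have $\ell=0$ and $(-1)^j\alpha_j>0$ for $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rates}]
The proof of Lemma \ref{l:rates} shows that $\kappa$ determines the rate. It remains to realize each value of $\kappa$ in $[k_*,m-1]$. Let $k_*\le k\le m-2$ be even. In \eqref{mixed}, the choice $\ell<0$ gives $\kappa=k+1$. The choice $\ell=\alpha_k=0$ gives $\kappa=k$, because $\Delta^ku$ is then strictly decreasing. If $m$ is odd, a radial solution with $\Delta^{m-1}u(0)=0$ is entire by \cite[Theorem 2.1]{FF}, and it has $\kappa=m-1$ for the same reason.
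\end{proof}

We shall also need solutions with a large mass in some annulus. For $n=2m$ and odd $m$, radial solutions of large mass appear in \cite{HY1}.

\begin{lemma}\label{l:ring}
Let $m,n\ge3$. For $A\ge0$ put $\alpha_0=-A$, $\alpha_1=2nA$, and $\alpha_j=0$ for $j\ge2$. If $m$ is odd, let $u_A$ be the radial solution with these initial values. If $m$ is even, let $u_A$ solve \eqref{mixed} with $k=m-2$ and a fixed $\ell\le0$. Then
\[
N_A:=\sup_{R>0}R^d\int_{B_{2R}\setminus B_R}e^{u_A}dx\to\infty\qquad\text{as }A\to\infty .
\]
\end{lemma}

\begin{proof}
If $m$ is odd, then $u_A=A(r^2-1)-\V^me^{u_A}$. If $m$ is even, then \eqref{radfix} holds with $i=1$. In both cases $u_A\le A(r^2-1)$, so $u_A\le0$ in $B_1$.

Suppose that $N_A$ is bounded along a sequence $A\to\infty$, and put $\omega=|y|^{2-n}$. Then $\int_{B_r}\omega e^{u_A}$ is bounded for each $r$. For even $m$, apply \eqref{tail} with $\eps=\delta A$ and with $r$ large in terms of $\delta$. Since $q=2m-2>2$ and $\delta>0$ is arbitrary, we get $\int_{\R^n}\omega e^{u_A}=o(A)$. In both cases it follows that $u_A=A(r^2-1)+o(A)$ uniformly in $B_4$. This contradicts the bound on $\int_{B_4\setminus B_2}e^{u_A}$.
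\end{proof}

\section{The autonomous equation and the proof of Theorem \ref{t:log}}\label{s:aut}

Let $a=n-2m>0$. As in \cite[Section 11]{FF}, the function $w(t)=u(e^t)+2mt-\log\lambda$ associated with a radial solution satisfies
\begin{equation}\label{auto}
p(\partial_t)w=\lambda(e^w-1).
\end{equation}
Let $\Sigma$ be the set of logarithmic solutions with $u(0)=0$. On $\Sigma$ we have $e^u\le\min\{1,C_0r^{-2m}\}$. By \eqref{riesz} and \eqref{H}, the initial values and $ru'$ are then uniformly bounded. By continuous dependence, the initial values of the elements of $\Sigma$ form a compact set.

Call $u\in\Sigma$ \emph{convergent} if $w$ has a limit at $+\infty$. By \eqref{logistic}, $w'=\lambda H*(1-e^w)$. So the limit must be $0$, and all derivatives of $w$ tend to $0$ as well.

We show that, for suitable $m$ and $n$, the values $\Delta u(0)$ of convergent solutions form a nonempty open set. Then $\Sigma$ is infinite, and a maximizer of $\Delta u(0)$ on $\Sigma$ is not convergent. This will prove the theorem.

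\textbf{Step 1: a convergent solution exists for large $n$.} We use the sub- and supersolutions familiar from travelling waves \cite{Die}. As $n\to\infty$,
\[
\frac{p(-3)}{\lambda}\to\prod_{j=0}^{m-1}\frac{2j+3}{2j+2}>1 .
\]
Since $p(0)=0$, for large $n$ there are $0<\sigma<\sigma'<\min\{2\sigma,a\}$ with $p(-\sigma)=\lambda<p(-\sigma')$. Put
\[
G(t)=\int_t^\infty H\,ds,\qquad\mathcal Tv=\lambda\,G*(1-e^{-v}).
\]
The operator $\mathcal T$ preserves order. By \eqref{Hint}, $G*e^{-st}=e^{-st}/p(-s)$ for $0<s<a$. For $v\ge0$ we have $v-v^{\sigma'/\sigma}\le1-e^{-v}\le v$. Hence $e^{-\sigma t}$ is a supersolution of $v=\mathcal Tv$, and $(e^{-\sigma t}-Ce^{-\sigma't})^+$ is a subsolution for large $C$. Iteration from the supersolution gives a positive nonincreasing fixed point $v$ with $v(+\infty)=0$.

The function $w=-v$ satisfies $w'=\lambda H*(1-e^w)$. Therefore $w\to-\infty$ and $w'\to2m$ as $t\to-\infty$. The corresponding $u$ is $o(|\log r|)$ at the origin, so $I_{2m-2}e^u$ is locally bounded. By \eqref{H}, $-r^{n-1}u'=\int_0^rs^{n-1}I_{2m-2}e^u\,ds$. Thus $u$ extends to an entire solution. After scaling, it is a convergent element of $\Sigma$.

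\textbf{Step 2: the roots of $p-\lambda$.} The zeros of $p$ are $b_{2j}=2j$ and $b_{2j+1}=2j+2-n$, for $0\le j<m$. When $\operatorname{Im}z\ge0$ and $p(z)\ne0$, put
\[
\Theta(z)=\sum_{h=0}^{2m-1}\arg(z-b_h),\qquad\arg\in[0,\pi].
\]
Then $p(z)=\lambda$ if and only if $|p(z)|=\lambda$ and $\Theta(z)\in m\pi+2\pi\mathbb Z$.

The function $|p(x+iy)|$ is strictly increasing in $y\ge0$. Let $y(x)$ be the least $y\ge0$ with $|p(x+iy)|\ge\lambda$. All roots in the closed upper half-plane lie on the graph of $y(x)$, so distinct nonconjugate roots have distinct real parts. The function $\theta(x)=\Theta(x+iy(x))$ is continuous, vanishes for large $x$, and is constant on intervals where $y=0$. Where $y>0$, the Cauchy--Riemann equations give
\[
\theta'=-\frac{|\nabla\log|p||^2}{\partial_y\log|p|}<0 .
\]

The numbers $\eta=y(0)>0$ and $D=m\pi-\theta(0)$ satisfy
\begin{gather*}
\eta^2\prod_{j=1}^{m-1}\Big(1+\frac{\eta^2}{4j^2}\Big)\prod_{j=0}^{m-1}\Big(1+\frac{\eta^2}{(a+2j)^2}\Big)=4m^2,\\
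D=\frac\pi2+\sum_{j=1}^{m-1}\arctan\frac\eta{2j}-\sum_{j=0}^{m-1}\arctan\frac\eta{a+2j}.
\end{gather*}
These formulas define $D$ as a real analytic function of $1/a\in[0,1/2]$. At $a=2$ we have $D<\pi/2$. At $1/a=0$, both $\eta$ and $D$ tend to infinity with $m$, so $D>2\pi$ there for $m\ge m_0$. For such $m$ the function $D$ is nonconstant. Hence, for all large $n$, there is an even $k\ge2$ with $k\pi<D<(k+2)\pi$, that is,
\begin{equation}\label{level}
(m-k-2)\pi<\theta(0)<(m-k)\pi .
\end{equation}
Since $D<m\pi/2$, we have $k\le m-2$.

By \eqref{level}, no root is purely imaginary. The roots with positive real part correspond to the levels $\theta=j\pi$ with $0\le j\le m-k-2$ and $j\equiv m\pmod 2$. The level $j=0$, if present, gives one simple real root. Each level $j>0$ gives two roots, counted with multiplicity. They are either a simple conjugate pair, or two real roots between consecutive zeros of $p$, where $\log p$ is strictly concave. Altogether there are $m-k-1$ roots with positive real part. So $0$ is a hyperbolic equilibrium of \eqref{auto}, and its stable manifold has codimension $m-k-1$.

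\textbf{Step 3: transversality.} Let $u\in\Sigma$ be convergent and fix a large $t_0$. Near the state $(w,\dots,w^{(2m-1)})(t_0)$, the local stable manifold is the zero set of a submersion $\Psi$ with values in $\R^{m-k-1}$. The state at $t_0$ depends smoothly on the initial values. By the inverse function theorem, it suffices to show that the map
\[
(\alpha_0,\dots,\alpha_{m-1})\mapsto(\alpha_0,\dots,\alpha_k,\Psi)\in\R^m
\]
has injective differential at the initial values of $u$.

A nonzero vector in the kernel gives a radial solution $\phi\not\equiv0$ of $(-\Delta)^m\phi=e^u\phi$ with $\Delta^j\phi(0)=0$ for $j\le k$, such that $\phi(e^t)$ and its derivatives tend to zero. Since $w$ decays exponentially, Proposition \ref{a:ode} shows that the behavior of $\phi(e^t)$ is governed by a root $z$ with $\operatorname{Re}z<0$, together with its conjugate. If $z$ were real, $\phi$ would have no large zeros, contrary to Lemma \ref{l:sign}. So we may take $\operatorname{Im}z>0$. The functions \eqref{quasi} then satisfy, for some $c\neq0$,
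\[
r^{b_h}g_h(r)=\operatorname{Im}\Big(c\,r^z\prod_{l<h}(z-b_l)\Big)+o(r^{\operatorname{Re}z}),\qquad0\le h\le2m,
\]
where $b_{2m}:=2m$. In particular, their large zeros are simple.

Let $r_{h,N}$ be the $N$-th sign change of $g_h$ in $(0,\infty)$. There are constants $c_h$ and integers $n_h$ such that, as $N\to\infty$,
\[
(\operatorname{Im}z)\log r_{h,N}=N\pi-c_h+o(1),\qquad c_{h+1}-c_h=\arg(z-b_h)+n_h\pi .
\]
Rolle's theorem gives $r_{h+1,N-1}<r_{h,N}$, so $n_h\ge-1$. If $g_h(0)=0$, it gives $r_{h+1,N}<r_{h,N}$, so $n_h\ge0$. We have $g_h(0)=0$ for all but at most $m-k-1$ indices $h<2m$. Also $c_{2m}=c_0$, since $g_{2m}=\pm e^ug_0$. Summing over $h$ gives $\Theta(z)\le(m-k-1)\pi$.

On the other hand, $\Theta(z)\ge\theta(0)$ and $\Theta(z)\in m\pi+2\pi\mathbb Z$. By \eqref{level}, $\Theta(z)\ge(m-k)\pi$. This contradiction completes the proof. \qed

\section{Proof of Proposition \ref{p:pointwise} and Theorem \ref{t:three}}\label{s:non}

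\begin{proof}[Proof of Proposition \ref{p:pointwise}]
By translation it suffices to consider the origin. Let $v$ be the radial solution with $\Delta^jv(0)=\Delta^ju(0)$ for $j<m$. Jensen's inequality gives $\Delta^m\bar u\ge e^{\bar u}$. By Proposition \ref{a:comp}, $v\le\bar u$ and $v$ is entire. So \eqref{threshold} holds.

In the case of equality, $\Delta^{m-1}v\to0$. The function $\Delta^{m-1}(\bar u-v)=\V(\overline{e^u}-e^v)$ is nondecreasing, vanishes at $0$, and has limit $\ell_{m-1}\le0$. Thus $\overline{e^u}=e^v\le e^{\bar u}$. Equality in Jensen's inequality shows that $u$ is radial.
\end{proof}

Now let $n\ge3$ and $d\in\{1,5,9,\dots\}$. Let $\nu$ be the multiple of surface measure on $\mathbb S^{n-1}$ for which the integral of $|\xi\cdot z|^d$ over any hemisphere is $\gamma|z|^d$. Since $d$ is odd, $2s_+^d=|s|^d+s^d$. Hence, for $y\ne0$,
\begin{equation}\label{W}
W_y(z):=2\int_{\xi\cdot y>0}(\xi\cdot z)_+^d\,d\nu(\xi)=\gamma|z|^d+\int_{\xi\cdot y>0}(\xi\cdot z)^d\,d\nu(\xi).
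\end{equation}
The last term is a polynomial in $z$ of degree $d$. For a unit vector $e$, let $\mathcal C_e$ be the open cone with axis $e$ and half-angle $\pi/12$.

\begin{lemma}\label{l:K}
We have $K(x,y)=W_y(x-y)$ and
\begin{equation}\label{Kup}
0\le K(x,y)\le C|x|^d\min\{1,|x|/|y|\}.
\end{equation}
If $x,y\in\mathcal C_e$ and $|y|\le|x|/2$, then $K(x,y)\ge c|x|^d$.
\end{lemma}

\begin{proof}
The integrand defining $W_y(x-y)$ is at most $|x|^d$, and it vanishes unless $0<\xi\cdot y<|x|$. This strip has measure at most $C\min\{1,|x|/|y|\}$. So $W_y(x-y)$ satisfies \eqref{Kup}. In particular it is $O(|x|^{d+1})$ at $x=0$, and \eqref{W} identifies it with $K$. In the last assertion, every unit vector $\xi\in\mathcal C_e$ satisfies $\xi\cdot y>0$ and $\xi\cdot(x-y)\ge\frac{\sqrt3}2|x|-|y|\ge|x|/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
(i) For even $m$ the function $\Delta^{m-1}\bar u$ is increasing, so $\ell_{m-1}$ is finite. Thus $\bar u=O(r^{2m-2})$, and $2m-2=d+1$ when $n=3$.

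(ii) Put $j=(d+1)/2\le m-1$. By \eqref{growth}, $\ell_j$ is finite. Evaluating \eqref{riesz} at the origin gives
\[
\int_{\R^n}\frac{e^{u(y)}}{|y|}\,dy<\infty .
\]
By \eqref{Kup}, the function $v=\int K(\cdot,y)e^{u(y)}dy$ is continuous and nonnegative, and it is $O(|x|^{d+1})$ at the origin. By dominated convergence it is $o(|x|^{d+1})$ at infinity. Fubini's theorem gives $(-\Delta)^mv=-e^u$ in distributions, so $h=u+v$ is polyharmonic.

Since $|u|\le2e^u-u$ and $\int_{B_R}e^u\le CR$, we have $\int_{B_R}|h|=O(R^{n+d+1})$. By interior estimates, $h$ is a polynomial of degree at most $d+1$. Write $h=T-Q$, with $\deg T\le d$ and $Q$ homogeneous of degree $d+1$. From $h^+\le e^u+v$ we get $\int_{B_R}h^+=o(R^{n+d+1})$, so $Q\ge0$. This proves \eqref{rep} and $u\le T-Q$. Since $u-T=O(|x|^{d+1})$ at the origin, $T$ is the Taylor polynomial of $u$.

Suppose that $\int_{\mathcal C_e}e^u=\infty$ for some $e$. For $x\in\mathcal C_e$, Lemma \ref{l:K} gives
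\[
u(x)\le T(x)-c|x|^d\int_{\mathcal C_e\cap B_{|x|/2}}e^u\,dy .
\]
Then $u\le-|x|^d$ for large $x\in\mathcal C_e$, so $\int_{\mathcal C_e}e^u<\infty$, a contradiction. Finitely many cones cover $\R^n\setminus\{0\}$, so the mass is finite. Now \eqref{Kup} gives $v=O(|x|^d)$.

(iii) Apply Lemma \ref{l:fix} with $P=T-Q$, $J=K$, $\omega=(1+|y|)^{-1}$ and $E=\emptyset$. Since $d+1<2m$, the resulting solution of \eqref{rep} solves \eqref{eq}. It satisfies \eqref{growth} and has data $(T,Q)$, by the estimates on $v$ above. For the last assertion, take $T=-|x|^2$ if $d\ge5$. For $d=1$ it follows from Theorem \ref{t:class}, whose proof uses only (i) and (ii).
\end{proof}

\section{Proof of Theorem \ref{t:class}}\label{s:class}

\textbf{Step 1: concavity.} Let $u$ be an entire solution with $\bar u=O(r^2)$. Here
\[
K(x,y)=\gamma\big(|x-y|-|y|+x\cdot y/|y|\big)
\]
is convex in $x$, and strictly convex on lines that miss $y$. By \eqref{rep}, $u$ is strictly concave. Since the mass is finite, $u\le C-c|x|$.

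Translate so that $\rho=e^u$ has barycenter $0$. Then \eqref{rep} takes the form $u=\beta+b\cdot x-Q-\gamma|\cdot|*\rho$ with $\beta\in\R$ and $b\in\R^n$. The map $\nabla Q$ is linear and the kernel $(x-y)/|x-y|$ is antisymmetric. Hence $0=\int\rho\nabla u=Mb$, and
\begin{equation}\label{EL}
\log\rho+Q+\gamma|\cdot|*\rho=\beta .
\end{equation}

We shall use
\begin{gather*}
\mathcal B(f,g)=-\gamma\iint|x-y|f(x)g(y)\,dx\,dy,\\
\mathcal F(\rho)=\int(\rho\log\rho+Q\rho)\,dx-\tfrac12\mathcal B(\rho,\rho).
\end{gather*}
If $(1+|x|)f\in L^1$ and $\int f=0$, then $\mathcal B(f,f)\ge0$. Indeed, plane waves reduce this to the case of the line, where $-\iint|s-t|f(s)f(t)=2\int\big(\int_{-\infty}^sf\big)^2ds$.

\textbf{Step 2: existence.} Minimize $\mathcal F$ among even densities of mass $M$ with finite first moment. For these densities, $|\cdot|*\rho\ge M|x|$ and
\[
\int\rho(\log\rho)^-\le\eps\int|x|\rho+C_\eps\qquad\text{for every }\eps>0 .
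\]
So $\int(|x|+|\log\rho|)\rho$ is bounded along a minimizing sequence. Weak compactness in $L^1$ and lower semicontinuity give a minimizer $\rho$.

Put $\tilde\rho=\exp(\beta-Q-\gamma|\cdot|*\rho)$, with $\beta$ chosen so that $\tilde\rho$ has mass $M$. This density is even, and
\[
0\le\mathcal F(\tilde\rho)-\mathcal F(\rho)=-\int\rho\log\frac\rho{\tilde\rho}\,dx-\tfrac12\mathcal B(\tilde\rho-\rho,\tilde\rho-\rho).
\]
The integral is positive unless $\rho=\tilde\rho$. Thus \eqref{EL} holds, and $u=\log\rho$ is a solution with data $(Q,M,0)$. Translations give every $x_0$.

\textbf{Step 3: uniqueness.} Let $\rho=e^u$ come from any solution with data $(Q,M,0)$. Let $\rho_1$ be a density of mass $M$ with finite entropy and second moment, and let $S$ be the map in Proposition \ref{a:ot}. Put
\[
\delta(x,y)=|S(x)-S(y)|-\frac{x-y}{|x-y|}\cdot\big(S(x)-S(y)\big)\ge0 .
\]
By Proposition \ref{a:ot} and the convexity of $Q$,
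\begin{align*}
\mathcal F(\rho_1)-\mathcal F(\rho)\ge{}&\int(S(x)-x)\cdot\nabla\big(u+Q+\gamma|\cdot|*\rho\big)\rho\,dx\\
&+\frac\gamma2\iint\delta(x,y)\rho(x)\rho(y)\,dx\,dy .
\end{align*}
The first integral vanishes by \eqref{EL}. Hence
\begin{equation}\label{min}
\mathcal F(\rho_1)\ge\mathcal F(\rho).
\end{equation}

Now let $\rho_1=e^{u_1}$ come from a second solution with the same data. By symmetry, equality holds in \eqref{min}, so $\delta=0$ almost everywhere. Thus $S(x)-S(y)$ is a nonnegative multiple of $x-y$ for almost all pairs. The multiples along the three sides of a nondegenerate triangle must agree. Since $n\ge2$, Fubini's theorem gives $S(x)=tx+b'$ almost everywhere. Here $t>0$ because $\rho_1$ is a density, and $b'=0$ because both barycenters vanish.

Therefore $u_1(tx)=u(x)-n\log t$. Applying $(-\Delta)^m$ gives $t^{2m-n}=1$. So $t=1$ and $u_1=u$. The remaining assertions follow from Theorem \ref{t:three} (i) and (ii). \qed

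\section{Proof of Theorem \ref{t:break}}\label{s:break}

Let $T_A=A(|x|^2-1)$ and $Q=|x|^{2m-2}$. Let $X$ be the Banach space of continuous functions on $\R^3$ with finite norm $\sup|v|(1+|x|)^{-d-1/2}$. By \eqref{Kup}, the map
\[
F_A(v)=\int K(\cdot,y)\,e^{(T_A-Q-v)(y)}dy
\]
is compact and $C^1$ on $X$. It commutes with orthogonal transformations. Its fixed points give solutions $u=T_A-Q-v$ of \eqref{rep}. The fixed points of $tF_A$, $0\le t\le1$, are nonnegative, and hence bounded in $X$. So $I-F_A$ has Leray--Schauder degree one on large balls of every closed invariant subspace.

Suppose that all fixed points are radial, for every $A\ge0$. By Theorem \ref{t:mixed}, the only one is $v_A=T_A-Q-u_A$, where $u_A$ is as in Lemma \ref{l:ring} with $\ell=-\Delta^{m-1}Q$. By compactness, $v_A$ depends continuously on $A$.

\textbf{Step 1: the linearization.} Put $L=F_A'(v_A)$, so that $L\phi=-\int K(\cdot,y)e^{u_A}\phi\,dy$. Let $Y$ be a spherical harmonic of degree $l>d$. The Newtonian potential acts on the radial factor of $f(r)Y$ by
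\[
\mathcal N_lf(r)=\frac1{2l+1}\int_0^\infty\frac{\min\{r,s\}^l}{\max\{r,s\}^{l+1}}f(s)s^2ds .
\]
We claim that $L(fY)=\mathcal N_l^m(e^{u_A}f)\,Y$. The iterated integrals converge because $l\ge m$. The difference of the two sides is polyharmonic and $O(|x|^d)$, so it is a polynomial of degree at most $d$. By rotation invariance it is also a radial function times $Y$. Since $l>d$, it vanishes.

The kernel $g_l$ of $\mathcal N_l^m$ with respect to $s^2ds$ is symmetric, continuous and positive on $(0,\infty)^2$, and homogeneous of degree $d$. It decreases strictly to $0$ as $l\to\infty$. The nonzero eigenvalues of $L$ on functions $fY$ are, with multiplicities, those of the symmetric Hilbert--Schmidt kernel
\[
e^{u_A(r)/2}g_l(r,s)e^{u_A(s)/2}.
\]
They depend continuously on $A$. Since the kernel is positive, the largest eigenvalue $\mu_l(A)$ is simple and decreases strictly to $0$ as $l\to\infty$. Testing with $e^{u_A/2}\mathbf 1_{[R,2R]}$ gives $\mu_l(A)\ge c_lN_A$. By Lemma \ref{l:ring}, $\mu_l(A)\to\infty$ as $A\to\infty$.

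Fix $j>d$ with $\mu_j(0)<1$, and let $A_0=\inf\{A:\mu_j(A)>1\}$. Then $\mu_j(A_0)=1$. So we can fix $A$ near $A_0$ such that $\mu_j(A)>1$, while all other eigenvalues in degrees $l\ge j$ are less than $1$.

\textbf{Step 2: comparison of indices.} Let $X_0\subset X$ consist of the functions independent of the azimuthal angle. Let $X_1$ consist of those which are even and $2\pi/j$-periodic in this angle. Both spaces are invariant under $F_A$, so $v_A$ has fixed point index one in each.

Write $X_1=X_0\oplus X_2$, where the functions in $X_2$ have zero azimuthal mean. The space $X_2$ involves only spherical harmonics of degree at least $j$, and exactly one of degree $j$ up to a factor. So $L|_{X_2}$ has exactly one eigenvalue in $[1,\infty)$, which is simple and larger than $1$.

Write $v=v_A+\phi_0+\phi_2$ according to this splitting. Since $F_A(X_0)\subset X_0$, the $X_2$-component of $F_A(v)$ is $L\phi_2+o(\|\phi_2\|)$ as $v\to v_A$. Consider the linear homotopy from $F_A$ to the map
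\[
v\mapsto F_A(v_A+\phi_0)+L\phi_2 .
\]
Any fixed point of the homotopy near $v_A$ has $\phi_2=0$, and so equals $v_A$. By the product formula, the index in $X_1$ is $-1$ times the index in $X_0$. This is a contradiction. \qed

\section{Proof of Theorems \ref{t:radstab} and \ref{t:stab}}\label{s:stproof}

Testing stability with a rescaled cutoff function supported in an annulus gives
\begin{equation}\label{annulus}
\int_{B_{2R}\setminus B_R}e^u\,dx\le C(m,n)R^{-d}.
\end{equation}
This holds for all $R$ if $u$ is stable, and for large $R$ if $u$ is stable outside a compact set.

\begin{proof}[Proof of Theorem \ref{t:radstab}]
(i) Spherical solutions are stable outside a compact set by \cite[Theorem 3.6]{FF}. In the other cases, Theorem \ref{t:rates} gives $u\le-cr$ for large $r$. For large $R$ we have $-\operatorname{div}(e^{-cr}x/r)\ge\frac c2e^{-cr}$ outside $B_R$. Hence
\[
\int e^{-cr}\varphi^2\le\frac{16}{c^2}\int e^{-cr}|\nabla\varphi|^2\qquad\text{for }\varphi\in C_c^\infty(\R^n\setminus\overline B_R).
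\]
Applying this $m$ times gives $\int e^u\varphi^2\le(4/c)^{2m}e^{-cR}\int\varphi(-\Delta)^m\varphi$. The constant is less than one for large $R$.

(ii) We argue as in \cite{HY2}. The Hardy--Rellich inequality \cite[Proposition 4.1]{FF} reads $\int\varphi(-\Delta)^m\varphi\ge\Lambda\int|x|^{-2m}\varphi^2$, with $\Lambda\sim(n/2)^{2m}$ as $n\to\infty$. For large $n$ this exceeds the constant in \eqref{upper}.

(iii) The solutions in Lemma \ref{l:ring} violate \eqref{annulus} for large $A$.
\end{proof}

\begin{lemma}\label{l:example}
If $n=3$ and $m\ge4$ is even, some entire solution is unstable outside every compact set.
\end{lemma}

\begin{proof}
Write $x=(x',t)\in\R^2\times\R$ and $e=(0,0,1)$. Let $W=W_{-e}$ be as in \eqref{W}, with $d=2m-3\ge5$. This function is convex, of class $C^2$, and nonincreasing in $t$. Put
\begin{align*}
P(x)&=t(1+|x'|^2)-|x'|^6,\\
J(x,y)&=W(x-y)-W(-y)-\nabla W(-y)\cdot x .
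\end{align*}
By Taylor's formula,
\[
J(x,y)=2d(d-1)\int_0^1(1-s)\int_{\xi\cdot e<0}\big(\xi\cdot(sx-y)\big)_+^{d-2}(\xi\cdot x)^2\,d\nu\,ds .
\]
So $0\le J\le C|x|^2(|x|+|y|)^{d-2}$. If $x,y\in\mathcal C_e$ and $|x|\le|y|$, restricting the integrals to $s\le1/2$ and $-\xi\in\mathcal C_e$ gives $J\ge c|x|^2|y|^{d-2}$. Moreover $P^+=O(|x|^{3/2})$ at infinity, and $P\le C-|x|$ outside $\mathcal C_e$.

Lemma \ref{l:fix} therefore applies with $\omega=(1+|y|)^{d-2}$, $E=\mathcal C_e\setminus B_1$ and $q=2$. It gives a function $u=P-\int J(\cdot,y)e^{u(y)}dy$ of finite mass. This function solves \eqref{eq}, by \eqref{W} and because $\deg P<2m$.

Suppose that $u$ is stable outside a compact set. By \eqref{annulus}, $\int(1+|y|)^{d-1}e^u<\infty$. For $t\ge0$ we have $W(x-y)\le W((x',0)-y)$, and hence
\[
J(x,y)\le C(1+|y|)^{d-1}(1+|x'|^d+t).
\]
Consequently, for some constant $C_1$,
\[
u(x',t)\ge t(|x'|^2-C_1)-|x'|^6-C_1(1+|x'|^d)\qquad(t\ge0).
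\]
So $u$ is bounded below on $\{C_1<|x'|^2<C_1+1,\ t>0\}$. This set has infinite volume, which contradicts the finiteness of the mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
We begin with (iii). We may assume that $x_0=0$. Let $\varphi\in C_c^\infty(\R^n)$ satisfy $\int e^u\varphi=0$. Put $f=e^u\varphi$ and $g=(-\Delta)^m\varphi$; both have integral zero. By \eqref{min}, the function $s\mapsto\mathcal F(e^u+sf)$ has a local minimum at $0$. Its second derivative gives $\mathcal B(f,f)\le\int e^u\varphi^2$. Since $-\gamma|\cdot|*g=\varphi$, the Cauchy--Schwarz inequality for $\mathcal B$ yields
\[
\Big(\int e^u\varphi^2\Big)^2=\mathcal B(f,g)^2\le\mathcal B(f,f)\,\mathcal B(g,g)\le\int e^u\varphi^2\int\varphi(-\Delta)^m\varphi .
\]
So the stability form is nonnegative on a hyperplane, and the index is at most one. It is not zero, by \cite[Theorem 3.1]{FF}.

A solution of index one is stable outside the support of any test function on which the form is negative. Together with Theorems \ref{t:three} and \ref{t:class} and Lemma \ref{l:example}, this proves (i) and (ii) for $n=3$ and $m$ even. For $n=1$, both properties hold by \cite[Theorems 2.5 (iii) and 3.2]{FF}.

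In the remaining cases $n>n_0$, where $n_0=1$ for odd $m$ and $n_0=3$ for even $m$. Regard an entire solution in $\R^{n_0}$ as a solution in $\R^n$. Its mass in $B_{2R}\setminus B_R$ is at least $cR^{n-n_0}$ for large $R$. So its total mass is infinite, and it violates \eqref{annulus} because $n_0<2m$.
\end{proof}

\appendix
\section{Quoted results}

\begin{proposition}[{\cite[Appendix and Section 5]{FF}}]\label{a:comp}
Let $v,w\in C^{2m}(B_R)$ be radial, with $\Delta^mw-e^w\ge\Delta^mv-e^v$ and $\Delta^jw(0)=\Delta^jv(0)$ for $j<m$. Then $w\ge v$ in $B_R$. Moreover, a radial solution of \eqref{eq} which is bounded above in a ball extends to a larger ball.
\end{proposition}

\begin{proposition}[{\cite[Theorem 2]{Mar}}]\label{a:mar}
Let $n=2m$. An entire solution of finite mass with $\Delta u\to0$ at infinity is spherical.
\end{proposition}

\begin{proposition}[{\cite[Chapter X]{Har}}]\label{a:ode}
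Let $q$ be a real polynomial of degree $N$, and let $b$ be a continuous real function which decays exponentially as $t\to+\infty$. For every real solution $\psi\not\equiv0$ of $q(\partial_t)\psi=b\psi$ there is a real solution $\psi_0\not\equiv0$ of $q(\partial_t)\psi_0=0$, built from roots with a common real part $\beta$, such that $\psi^{(h)}=\psi_0^{(h)}+o(e^{\beta t})$ as $t\to+\infty$, for $0\le h\le N$.
\end{proposition}

\begin{proposition}[{\cite{McC}, \cite[Chapter 10]{AGS}}]\label{a:ot}
Let $\rho,\rho_1$ be densities on $\R^n$ of equal finite mass, with finite entropies and second moments. Assume that $\rho$ is smooth and positive and that $\int|\nabla\rho|^2/\rho<\infty$. Then the optimal map $S$ for the quadratic cost pushes $\rho\,dx$ forward to $\rho_1dx$, and
\[
\int\rho_1\log\rho_1\,dx\ge\int\rho\log\rho\,dx+\int(S(x)-x)\cdot\nabla\rho\,dx .
\]
\end{proposition}

\begin{thebibliography}{99}

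\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AGG} G. Arioli, F. Gazzola, H.-Ch. Grunau, \emph{Entire solutions for a semilinear fourth order elliptic problem with exponential nonlinearity}, J. Differential Equations 230 (2006), 743--770.

\bibitem{BFFG} E. Berchio, A. Farina, A. Ferrero, F. Gazzola, \emph{Existence and stability of entire solutions to a semilinear fourth order elliptic problem}, J. Differential Equations 252 (2012), 2596--2616.

\bibitem{Die} O. Diekmann, \emph{Thresholds and travelling waves for the geographical spread of infection}, J. Math. Biol. 6 (1978), 109--130.

\bibitem{DGGW} L. Dupaigne, M. Ghergu, O. Goubet, G. Warnault, \emph{The Gel'fand problem for the biharmonic operator}, Arch. Ration. Mech. Anal. 208 (2013), 725--752.

\bibitem{Elias} U. Elias, \emph{Oscillation theory of two-term differential equations}, Kluwer, 1997.

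\bibitem{FF} A. Farina, A. Ferrero, \emph{Existence and stability properties of entire solutions to the polyharmonic equation $(-\Delta)^mu=e^u$ for any $m\ge1$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 495--528. Numbering follows arXiv:1403.0729.

\bibitem{Har} P. Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{HY1} X. Huang, D. Ye, \emph{Conformal metrics in $\R^{2m}$ with constant $Q$-curvature and arbitrary volume}, arXiv:1504.00565.

\bibitem{HY2} X. Huang, D. Ye, \emph{Existence of stable solutions to $(-\Delta)^mu=e^u$ in $\R^N$ with $m\ge3$ and $N>2m$}, arXiv:1509.04314.

\bibitem{HM} A. Hyder, L. Martinazzi, \emph{Conformal metrics on $\R^{2m}$ with constant $Q$-curvature, prescribed volume and asymptotic behavior}, Discrete Contin. Dyn. Syst. 35 (2015), 283--299.

\bibitem{John} F. John, \emph{Plane waves and spherical means applied to partial differential equations}, Interscience, 1955.

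\bibitem{LY} B. Lai, D. Ye, \emph{Remarks on two fourth order elliptic problems in whole space}, arXiv:1401.4400.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{Mar} L. Martinazzi, \emph{Classification of solutions to the higher order Liouville's equation on $\R^{2m}$}, Math. Z. 263 (2009), 307--329.

\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{WX} J. Wei, X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. 313 (1999), 207--228.

\bibitem{WY} J. Wei, D. Ye, \emph{Nonradial solutions for a conformally invariant fourth order equation in $\R^4$}, Calc. Var. Partial Differential Equations 32 (2008), 373--386.

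\end{thebibliography}

\end{document}
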